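\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{satz}{Theorem}
\newtheorem{coro}[satz]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\eop}{\hfill$\blacksquare$\medskip}
\begin{document}

\begin{center}
{\Large\bf Fixed Points of the Projection Body Operator\\ and of its Complex Counterpart}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
{\bf Abstract.} It is shown that in every dimension $n\ge3$, the strictly convex solutions of $\Pi^2K=\alpha K$ keep a positive Banach--Mazur distance from all direct sums, and hence from all known solutions other than ellipsoids. For the counterpart of this problem in which area measures are replaced by complex Monge--Amp\`ere measures, all smooth fixed points are determined, in every dimension and degree, and the analogue of Petty's inequality is proved. Whether every smooth solution of the real problem is an ellipsoid remains open.
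\end{quote}

\section{Introduction}

Minkowski's projection body map is one of the central operators of affine convex geometry (see \cite{Gardner,Schneider}). For a convex body $K\subseteq\R^n$, where throughout $n\ge3$, the \emph{projection body} $\Pi K$ has the support function
\[h(\Pi K,u)=V_{n-1}(K|u^\perp),\qquad u\in\mathbb S^{n-1}.\]
Petty conjectured that $V_n(\Pi K)/V_n(K)^{n-1}$ is minimal exactly for ellipsoids. This was recently proved for $n=3$ by Chen, Feng, Li, Xi, and Xu \cite{CFLXX} and for $n\ge4$ in \cite{OpenAI} (see also \cite{Mielke}). These results identify the minimizers but not the other critical points. By the class reduction of Schneider and Lutwak (see \cite{Lutwak}), the latter are governed by the equation
\begin{equation}\label{fix}
\Pi^2K=\alpha K,\qquad \alpha>0.
\end{equation}

\noindent{\bf Problem} (cf.\ \cite[Problems 4.4 and 4.5]{Gardner}) \emph{Which convex bodies satisfy (\ref{fix})? Are ellipsoids the only smooth ones?}

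\medskip

The known solutions are the direct sums of ellipsoids, segments, and origin-symmetric planar bodies, and Weil \cite{Weil} showed that there are no other polytopal ones. The uniqueness results of Ivaki \cite{Ivaki18} and Saroglou and Zvavitch \cite{SZ} concern neighborhoods of the ball. So do their analogues for the projection bodies $\Pi_i$ of lower degree \cite{Ivaki17} and for other Minkowski valuations \cite{OMS,BOM}. For intersection bodies, the global problem was settled by Milman, Shabelman, and Yehudayoff \cite{MSY} using Steiner symmetrization, under which Petty's ratio is not monotone.

A basic obstacle to a global result is that the direct sums are limits of smooth bodies, so that smooth solutions might accumulate at them. Our first theorem excludes this. Here and below, a direct sum has two summands of positive dimension.

\begin{satz}\label{T1}
For every $n\ge3$ there exists $\varepsilon>0$ such that every strictly convex solution of (\ref{fix}) has Banach--Mazur distance at least $1+\varepsilon$ from every origin-symmetric direct sum.
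\end{satz}

Ortega-Moreno and Schuster \cite{OMS} proposed to remove the singular solutions by approximating $\Pi$ with $C^2_+$ regular Minkowski valuations (see Section 2). The proof of Theorem \ref{T1} shows that, with the possible exception of parallelotopes, the direct sums do not reappear in the limit.

\begin{coro}\label{C2}
Let $\Phi_k$ be $C^2_+$ regular even Minkowski valuations of degree $n-1$ whose generating bodies converge to a segment. If solutions of $\Phi_k^2K_k=\alpha_kK_k$ converge to a body $K$ with non-empty interior, then $K$ is a parallelotope or has Banach--Mazur distance at least $1+\varepsilon$ from every origin-symmetric direct sum.
\end{coro}

We do not solve the Problem, and our $\varepsilon$ is not explicit. However, we do obtain a complete solution over the complex numbers. Let $m=n-1$ and let $\mathcal H$ be the set of smooth functions $\varphi:\C^n\setminus\{o\}\to\R$ such that $\varphi(\lambda z)=\varphi(z)+\log|\lambda|^2$ and $\omega_\varphi=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial\varphi$ is a K\"ahler form on $\C\mathbb P^m$. These take the place of support functions of smooth bodies, and $\varphi_0=\log|z|^2$, with Fubini--Study form $\omega_0$, takes the place of the ball. Just as $h(\Pi_iK,\cdot)$ integrates $|u\cdot v|$ against the area measure $S_i(K,\cdot)$, we integrate $\log|z\cdot w|^2$ against $\omega_\varphi^i\wedge\omega_0^{m-i}$, where $z\cdot w=\sum z_jw_j$. Up to an additive constant, the result is
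\begin{equation}\label{defP}
\PP_i\varphi(w)=\varphi_0(w)+\sum_{j=0}^{i-1}\int_{H_w}(\varphi-\varphi_0)\,\omega_\varphi^j\wedge\omega_0^{m-1-j},\qquad H_w=\{z\cdot w=0\}.
\end{equation}

\begin{satz}\label{T3}
Let $1\le i\le m$ and $\varphi\in\mathcal H$. Then $\PP_i^2\varphi-\varphi$ is constant if and only if
\begin{itemize}
\item[(i)] $e^\varphi$ is a positive definite Hermitian form, when $i=m$;
\item[(ii)] $\varphi-\varphi_0$ is constant, when $i<m$.
\end{itemize}
\end{satz}

The logarithm of the volume corresponds to the Monge--Amp\`ere energy
\[\mathcal E(\varphi)=\frac1{m+1}\sum_{j=0}^m\int(\varphi-\varphi_0)\,\omega_\varphi^j\wedge\omega_0^{m-j},\]
and $\PP_m\varphi-\varphi_0$ is $m$ times the energy of $\varphi$ on hyperplanes. The following is thus the counterpart of Petty's inequality.

\begin{satz}\label{T4}
If $\varphi\in\mathcal H$, then $\mathcal E(\PP_m\varphi)\ge m\,\mathcal E(\varphi)$, with equality if and only if $e^\varphi$ is a positive definite Hermitian form.
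\end{satz}

Theorem \ref{T1} rests on an inequality, derived in Section 3, which holds for strictly convex solutions and is stable under limits. For a direct sum, it limits how strongly one sign can correlate with two independent signals. This kind of obstruction goes back to Lorentz \cite{Lorentz} (see also \cite{HST}); a different sign test is used in \cite{OpenAI}. The cube gives equality and needs a first order analysis, carried out in Section 4. In Section 5 we show that the spectral bound behind the local results of \cite{Ivaki18,OMS} holds at \emph{every} fixed point of $\PP_i^2$. We then apply it to the infinitesimal symmetries, as in Matsushima's theorem \cite{Matsushima}. Theorem \ref{T4} uses the geodesics of Chen \cite{Chen} and the convexity of the energy (cf.\ \cite{Berndtsson}).

\section{Background material}

We first collect facts about convex bodies, for which \cite{Schneider} is the general reference, and then about K\"ahler potentials. All bodies other than generating bodies are origin-symmetric with non-empty interior.

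Let $\mu_K$ be the image of $V_n(K)^{-1}h(K,n_K(x))\,d\mathcal H^{n-1}(x)$ under the map
\[\partial K\ni x\mapsto(x,v),\qquad v=\frac{n_K(x)}{h(K,n_K(x))},\]
where $n_K$ is the outer unit normal. On the support of $\mu_K$ we have $x\cdot v=h(K,v)=1$. By the divergence theorem, $\mu_K$ has total mass $n$ and
\begin{equation}\label{second}
\int|x|^2\,d\mu_K=\frac{n+2}{V_n(K)}\int_K|x|^2\,dx.
\end{equation}
Since support measures are weakly continuous in $K$, so is $\mu_K$. Put $K'=2\,\Pi K/V_n(K)$. By Cauchy's projection formula,
\begin{equation}\label{cauchy}
h(K',u)=\int|u\cdot v|\,d\mu_K(x,v).
\end{equation}
For $T\in\mathrm{GL}(n)$, the measure $\mu_{TK}$ is the image of $\mu_K$ under $(x,v)\mapsto(Tx,T^{-t}v)$, so that $(TK)'=T^{-t}K'$. If $K=K_1\times K_2$, then $\mu_K$ is the sum of two parts. On the first, $v=(v_1,o)$, the pair $(x_1,v_1)$ is distributed according to $\mu_{K_1}$, and $x_2$ is independent and uniform in $K_2$. The second part is analogous. In particular, $K'=K_1'\times K_2'$.

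For a solution $K$ of (\ref{fix}), we always write $L=K'$, $\mu=\mu_K$ with variables $(x,v)$, and $\nu=\mu_L$ with variables $(y,u)$. Then $L'$ is a dilate of $K$. Since $\int h(L',v)\,d\mu=\iint|u\cdot v|\,d\mu\,d\nu=\int h(L,u)\,d\nu=n$, we have $L'=K$, that is,
\begin{equation}\label{pair}
h(K,v)=\int|u\cdot v|\,d\nu,\qquad h(L,u)=\int|u\cdot v|\,d\mu.
\end{equation}

Let $M$ be an origin-symmetric body of revolution with axis $\bar e$ and $h(M,\bar e)=1$. Let $M(v)$ be its rotated copy with axis $v$, and put $\phi(u,v)=|v|\,h(M(v),u)$. This kernel is symmetric. The Minkowski valuation of degree $n-1$ \emph{generated} by $M$ is given by $h(\Phi K,u)=\frac12\int\phi(u,v)\,dS_{n-1}(K,v)$. It is \emph{$C^2_+$ regular} if $M$ is of class $C^2_+$. If $\Phi^2K=\alpha K$ and $L=2\,\Phi K/V_n(K)$, then the same argument gives (\ref{pair}) with $\phi(u,v)$ in place of $|u\cdot v|$.

We also need three facts about a random variable $X$ with even unimodal density $p$ and variance $\sigma^2$:
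\begin{equation}\label{unimodal}
\E|X|\le\tfrac{\sqrt3}2\sigma,\qquad 12\,p(0)^2\sigma^2\ge1,\qquad \E|X+t|\le\E|X|+p(0)t^2.
\end{equation}
The first holds because $X$ is a scale mixture of uniform variables. The second follows from $p\le p(0)$, with equality only if $X$ is uniform. The third holds because $t\mapsto\E|X+t|$ is even with second derivative $2p$. By Brunn's theorem, (\ref{unimodal}) applies to linear functionals of a uniform point in $K$.

\medskip

We turn to the complex setting. For $\varphi\in\mathcal H$, let $\omega=\omega_\varphi$. Norms are taken with respect to the Hermitian metric $(\varphi_{j\bar k})$. If $E$ is a projective subspace of dimension $d$, we write $\partial_Ef$ for the restriction of $\partial f$ to $E$, so that on $E$,
\begin{equation}\label{trace}
d\,\tfrac{\sqrt{-1}}{2\pi}\,\partial f\wedge\overline{\partial f}\wedge\omega^{d-1}=|\partial_Ef|^2\,\omega^d.
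\end{equation}
Along a smooth path $\varphi_t$ in $\mathcal H$, integration by parts gives
\begin{equation}\label{energy}
\frac{d}{dt}\mathcal E(\varphi_t)=\int\dot\varphi\,\omega^m,\qquad\frac{d^2}{dt^2}\mathcal E(\varphi_t)=\int(\ddot\varphi-|\partial\dot\varphi|^2)\,\omega^m,
\end{equation}
and, in the same way,
\begin{equation}\label{lin}
\frac d{dt}\PP_i\varphi_t=\mathrm T_\varphi\dot\varphi,\qquad\text{where}\quad\mathrm T_\varphi f(w)=i\int_{H_w}f\,\omega^{i-1}\wedge\omega_0^{m-i}.
\end{equation}
Chen \cite{Chen} proved that for every $\eta>0$, any two points of $\mathcal H$ are joined by a smooth path $\varphi_t\in\mathcal H$, $0\le t\le1$, with
\begin{equation}\label{geod}
(\ddot\varphi-|\partial\dot\varphi|^2)\,\omega^m=\eta\,\omega_0^m.
\end{equation}

Let $\mathrm R$ be the Radon transform of forms: pull back to the incidence manifold $\{z\cdot w=0\}$ and integrate over the fibers $H_w$. It commutes with $\partial$ and $\bar\partial$, preserves positivity, and, by unitary invariance, satisfies $\mathrm R\omega_0^m=\omega_0$. Applying $\partial\bar\partial$ to (\ref{defP}) gives a telescoping sum, and hence
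\begin{equation}\label{radon}
\omega_{\PP_i\varphi}=\mathrm R(\omega^i\wedge\omega_0^{m-i}).
\end{equation}
A positive volume form dominates a positive multiple of $\omega_0^m$, so $\PP_i$ maps $\mathcal H$ to itself. Moreover, (\ref{radon}) shows that
\begin{equation}\label{equiv}
\PP_i(\varphi\circ T)-(\PP_i\varphi)\circ T^{-t}\quad\text{is constant}
\end{equation}
for unitary $T$ and, if $i=m$, for all $T\in\mathrm{GL}(n,\C)$. For a volume form $\Omega$ and a form $\Xi$ of bidegree $(d-1,d-1)$ on a $d$-dimensional subspace $E$, Fubini's theorem yields
\begin{equation}\label{fubini}
\int\Big(\int_{E\cap H_w}\Xi\Big)\,\Omega(w)=\int_E\Xi\wedge\mathrm R\Omega.
\end{equation}
Finally, by Crofton's formula, $\omega_0^{m-i}$ is the average of the currents of integration over the $i$-dimensional subspaces $E$ with respect to the invariant probability measure $dE$.

\section{Direct Sums}

We call a solution $K$ of (\ref{fix}) \emph{admissible} if
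\begin{equation}\label{adm}
\int a\cdot x\,d\mu+\int b\cdot y\,d\nu\le\iint|a\cdot u+b\cdot v|\,d\mu\,d\nu
\end{equation}
for all continuous vector fields $a=a(x,v)$ and $b=b(y,u)$. This property is $\mathrm{GL}(n)$ invariant and, by the weak continuity of $\mu_K$, preserved under limits with non-empty interior.

\begin{lem}\label{Ladm}
Every strictly convex solution of (\ref{fix}) is admissible, and so is every limit $K$ as in Corollary \ref{C2}.
\end{lem}

\pf If $K$ is strictly convex, then $h(K,\cdot)$ is differentiable away from $o$. By (\ref{pair}), $\nu\{u\cdot v=0\}=0$ for every $v\ne o$. Hence $\mu\{u\cdot v=0\}=0$ for $\nu$-almost all $u$. We may therefore differentiate both equations in (\ref{pair}) and obtain, almost everywhere,
\[x=\int\sgn(u\cdot v)\,u\,d\nu,\qquad y=\int\sgn(u\cdot v)\,v\,d\mu.\]
Thus the left hand side of (\ref{adm}) equals $\iint\sgn(u\cdot v)(a\cdot u+b\cdot v)\,d\mu\,d\nu$, which proves the first claim.

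Now let $\Phi_k$ be generated by $M_k$, which is contained in a cylinder of radius $r_k\to0$ about its axis. The gradient $\nabla_u\phi_k(u,v)$ is a point of $|v|M_k(v)$. Hence it equals $\sigma v+\mathrm O(r_k|v|)$, where $\sigma\in[-1,1]$ depends only on the angle between $u$ and $v$. By symmetry, $\nabla_v\phi_k=\sigma u+\mathrm O(r_k|u|)$ with the same $\sigma$. So (\ref{adm}) holds for $K_k$ and $2\,\Phi_kK_k/V_n(K_k)$ up to an error $\mathrm O(r_k)$. In the limit we obtain (\ref{pair}) and (\ref{adm}). \eop

The next lemma is valid in every dimension $n\ge1$.

\begin{lem}\label{Lchord}
Let $x$ be uniform in $K$ with covariance matrix $\Sigma$, and let $h(K',u)=1$. Then the density $p$ and the variance $\sigma^2$ of $X=x\cdot\Sigma^{-1}u$ satisfy $2p(0)\sigma^2\le1$ and $\sigma^2\le3$. If $\sigma^2=3$, then $K$ is a cylinder with generators parallel to $u$.
\end{lem}

\pf Put $e=\Sigma^{-1}u$, so that $\sigma^2=u\cdot e$. The projection of $K\cap e^\perp$ onto $u^\perp$ has volume $p(0)\sigma^2V_n(K)/|u|$. It is contained in $K|u^\perp$, which has volume $V_n(K)/(2|u|)$. This is the first inequality, and the second follows from (\ref{unimodal}). If $\sigma^2=3$, then the two projections coincide and $X$ is uniform. Hence all non-empty sections of $K$ parallel to $e^\perp$ have the same volume and project onto $K|u^\perp$. \eop

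\begin{prop}\label{Psum}
An admissible direct sum is a parallelotope.
\end{prop}

\pf We may assume that $K=K_1\times K_2$ with $\dim K_r=n_r$. Then $L=L_1\times L_2$, where $L_r=K_r'$ and $K_r=L_r'$. Let $\Sigma_1$ and $\Sigma_2$ be the covariance matrices of $L_1$ and $K_2$. Put $a=(o,\Sigma_2^{-1}x_2)$ where $v=(v_1,o)$, and $a=o$ on the other part of the support of $\mu$. Put $b=(\Sigma_1^{-1}y_1,o)$ where $u=(o,u_2)$, and $b=o$ on the other part of the support of $\nu$. The parts are disjoint compact sets, so $a$ and $b$ extend continuously.

The left hand side of (\ref{adm}) is $2n_1n_2$. On the right, only pairs with $v=(v_1,o)$ and $u=(o,u_2)$ contribute, and these have total mass $n_1n_2$. Hence
\begin{equation}\label{two}
2\le\E|X+Y|,\qquad X=x_2\cdot\Sigma_2^{-1}u_2,\quad Y=y_1\cdot\Sigma_1^{-1}v_1.
\end{equation}
Given $v_1$ and $u_2$, the variables $X$ and $Y$ are independent, and Lemma \ref{Lchord} applies to both. If their conditional variances satisfy, say, $\sigma_Y\le\sigma_X$, then by (\ref{unimodal}) the conditional expectation of $|X+Y|$ is at most
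\[\frac{\sqrt3}2\,\sigma_X+\frac{\sigma_Y^2}{2\sigma_X^2}\le2,\]
with equality only if $\sigma_X^2=\sigma_Y^2=3$. By (\ref{two}), this is the case almost surely.

Thus $K_2$ is a cylinder in $n_2$ linearly independent directions. For each of them, the surface area measure of $K_2$ is concentrated on the orthogonal hyperplane and one pair of antipodal points. No unit vector lies in all these hyperplanes, so $K_2$ has at most $n_2$ pairs of normals and is a parallelotope. The same holds for $L_1$, and hence for $K_1=L_1'$. \eop

\section{Parallelotopes}

In this section we show that the cube $C=[-1,1]^n$, which satisfies $C'=C$, is isolated among the admissible solutions. We write $w_l=(1-x_l^2)/2$ and $W=\sum w_l$, summed over all coordinates of the point under consideration. The symbol $\E$ denotes the mean with respect to independent uniform variables in $[-1,1]$. The following lemma is where $n\ge3$ is essential.

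\begin{lem}\label{Lconv}
If $g$ is bounded and convex on $(-1,1)^{n-1}$, then
\[\Lambda(g):=\E\Big[W\,x\cdot\nabla g+(n+1)\,g\Big(W-\frac{n-1}3\Big)\Big]\ge0,\]
with equality only if $g$ is affine.
\end{lem}

\pf The function $g$ has uniformly bounded variation on lines, so $g\in W^{1,1}$. Since $w_l-\frac13=\frac13\partial_l(x_lw_l)$, integration by parts gives
\[\Lambda(g)=\sum_{l\ne j}\E\big[x_l(w_j-\tfrac13w_l)\,\partial_lg\big].\]
For a pair of indices, say $1$ and $2$, consider
\[A=w_1w_2\begin{pmatrix}1-\frac12w_1&-\frac13x_1x_2\\[2pt]-\frac13x_1x_2&1-\frac12w_2\end{pmatrix}\ge\frac5{12}\,w_1w_2\,\mathrm{Id}.\]
This matrix vanishes on the boundary of the square, and
\[-\operatorname{div}A=\big(x_1(w_2-\tfrac13w_1),\ x_2(w_1-\tfrac13w_2)\big).\]
Hence, for smooth convex $g$,
\[\Lambda(g)\ge\frac5{12}\sum_{l<j}\E\big[w_lw_j(\partial_l^2g+\partial_j^2g)\big].\]
By dilation and mollification, this holds in general, with the second derivatives understood as measures. If $\Lambda(g)=0$, then all $\partial_l^2g$ vanish, and so $g$ is affine. \eop

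For the rest of the section, let $K=K_k$ be admissible solutions and $\delta=\delta_k\to0$ positive numbers with
\begin{equation}\label{close}
(1-c\delta)C\subseteq K\subseteq(1+c\delta)C.
\end{equation}
Constants $c$ do not depend on $k$, and we pass to subsequences freely. By monotonicity, $L$ also satisfies (\ref{close}), so everything said about $K$ applies to $L$. On the support of $\mu$ we have $\|v\|_1=1+\mathrm O(\delta)$, $\|x\|_\infty\le1+\mathrm O(\delta)$, and $x\cdot v=1$. Therefore,
\begin{equation}\label{comp}
x_lv_l=|v_l|+\mathrm O(\delta),\qquad 1\le l\le n.
\end{equation}
Put $D=D(v)=\|v\|_1-\|v\|_\infty$. By (\ref{pair}),
\begin{equation}\label{defect}
\int\min\{|v_i|,|v_l|\}\,d\mu=h(L,e_i)+h(L,e_l)-\frac{h(L,e_i+e_l)+h(L,e_i-e_l)}2.
\end{equation}
Summing over $i<l$ shows that $\int D\,d\mu=\mathrm O(\delta)$. We may thus assume that $\delta^{-1}D\,d\mu$ converges weakly to a measure $\pi$, concentrated on pairs $(x,v)$ with $x\in\partial C$ and $x\cdot v=\|v\|_1=1$.

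Let $\Gamma_i$ be the part of the support of $\mu$ on which $i$ is the first index with $|v_i|=\|v\|_\infty$. There, $1-|x_i|=\mathrm O(\delta)$ and $|v_i|=1-D+\mathrm O(\delta)$. Write the upper boundary of $K$ in direction $e_i$ as a graph $x_i=1-\delta g_{i,k}$ over the other coordinates. The $g_{i,k}$ are convex and uniformly bounded over $(1-c\delta)[-1,1]^{n-1}$. So we may assume that they converge locally uniformly to bounded convex functions $g_i$ on $(-1,1)^{n-1}$. The gradients then converge almost everywhere and locally boundedly. The corresponding objects for $L$ are denoted by $\Gamma_i'$ and $g_i'$.

For $\rho>0$, let $B_\rho$ be the set of boundary points at which all but one coordinate have modulus at most $1-\rho$. On $B_\rho$ we have $D=\mathrm O(\delta/\rho)$ by (\ref{comp}), and its complement has $\mu$-measure $\mathrm O(\rho)+\mathrm o(1)$. On the part of $B_\rho$ near the facet $x_i=1$,
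\begin{equation}\label{graph}
v_l=\delta v_i\,\partial_lg_{i,k}\quad(l\ne i),\qquad v_i\,d\mu=V_n(K)^{-1}\prod_{l\ne i}dx_l.
\end{equation}

\begin{lem}\label{Lsize}
$\sum_i(\E g_i+\E g_i')\le0$.
\end{lem}

\pf We estimate $n=\iint|u\cdot v|\,d\mu\,d\nu$ from below. On $\Gamma_i\times\Gamma_i'$, use $|u\cdot v|\ge|u_iv_i|-D(u)D(v)$. On $\Gamma_i\times\Gamma_j'$ with $i\ne j$, use
\[|u\cdot v|\ge\epsilon\,(u_iv_i+u_jv_j)-D(u)D(v),\qquad\epsilon=\sgn(x_j\sgn u_j+y_i\sgn v_i).\]
Since $\nu\to\mu_C$ weakly, $\int_{\Gamma_j'}\epsilon\,u_j\,d\nu=x_j+\mathrm o(1)$ uniformly in $(x,v)\in\Gamma_i$. Likewise, $\int_{\Gamma_i}\epsilon\,v_i\,d\mu=y_i+\mathrm o(1)$. Let $m_i=\int_{\Gamma_i}|v_i|\,d\mu$, which is $h(L,e_i)+\mathrm O(\delta)=1+\mathrm O(\delta)$, and define $m_i'$ analogously. Then
\[n\ge\sum_i\Big(m_im_i'+\int_{\Gamma_i}\sum_{j\ne i}x_jv_j\,d\mu+\int_{\Gamma_i'}\sum_{j\ne i}y_ju_j\,d\nu\Big)-\mathrm o(\delta).\]
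By $x\cdot v=1$ and (\ref{graph}), the first integral equals
\[\mu(\Gamma_i)-m_i+\int_{\Gamma_i}|v_i|(1-|x_i|)\,d\mu=\mu(\Gamma_i)-m_i+\delta\,\E g_i+\mathrm o(\delta),\]
and similarly for the second. Since $m_im_i'-m_i-m_i'=-1+\mathrm O(\delta^2)$, the claim follows. \eop

We will use (\ref{adm}) with $a=x$ and $b=y$. Write $\zeta=(x,v)$, $\xi=(y,u)$, and let $S(\zeta,\xi)=x\cdot u+y\cdot v$, a symmetric bilinear form.

\begin{lem}\label{Lbil}
$\iint|S|\,d(\mu-\mu_C)\,d(\nu-\mu_C)=\mathrm O(\delta^{3/2})$.
\end{lem}

\pf On $\Gamma_i$, replace $x_i$ by $\sgn v_i$ and $v$ by $(\sgn v_i)e_i$. This moves $\zeta$ by $\mathrm O(\delta+D)$. It maps $|v_i|\,d\mu$ to $V_n(K)^{-1}$ times Lebesgue measure on a subset of the two facets enlarged by the factor $1+c\delta$. Hence the image of $\mu$ exceeds $\mu_C$ by a measure of mass $\mathrm O(\delta)$, and both have mass $n$. Consequently, there is a coupling $(\zeta,\zeta_0)$ of $\mu$ and $\mu_C$ for which $e=|\zeta-\zeta_0|$ has integral $\mathrm O(\delta)$. Choose $(\xi,\xi_0)$ and $e'$ for $\nu$ in the same way. We have to integrate
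\[\Delta=|S(\zeta,\xi)|-|S(\zeta,\xi_0)|-|S(\zeta_0,\xi)|+|S(\zeta_0,\xi_0)|.\]
We always have $|\Delta|\le c\min\{e,e'\}$. If $|S(\zeta_0,\xi_0)|>c(e+e')$, then the four values of $S$ have the same sign and $|\Delta|\le ee'$. Thus, for $0<t<1$,
\[|\Delta|\le ee'+ce\,\mathbf 1_{\{e'>t\}}+ce'\,\mathbf 1_{\{e>t\}}+ce\,\mathbf 1_{\{|S(\zeta_0,\xi_0)|\le2ct\}}.\]
For fixed $\zeta_0$, the function $S(\zeta_0,\cdot)$ is uniformly distributed on an interval of length $2$, or equal to $\pm2$, on each facet of $C$. So the integral of $|\Delta|$ is $\mathrm O(\delta^2/t+t\delta)$. Take $t=\sqrt\delta$. \eop

\begin{prop}\label{Pcube}
The functions $g_i$ are affine. Moreover, $\pi$ gives no mass to the pairs for which $x$ lies in a face of $C$ of codimension two and is not a vertex.
\end{prop}

\pf Let
\[F(x,v)=\int|S|\,d\mu_C(y,u)=\sum_j\E|x_j+v_j+T_j|,\qquad T_j=\sum_{l\ne j}v_ly_l,\]
and put
\[R=|x|^2-F+1+W=1+\sum_j\Big(\frac{1+x_j^2}2-\E|x_j+v_j+T_j|\Big).\]
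We use repeatedly that, for $s>0$ and a uniform variable $y_1$,
\begin{equation}\label{quad}
\E|t+sy_1|\le\frac{s^2+t^2}{2s},\quad\text{with equality if }|t|\le s.
\end{equation}
It shows that $R=0$ on the support of $\mu_C$. Hence $\int F\,d\mu_C=\frac23n(n+2)=2\int|x|^2\,d\mu_C$, so the cube gives equality in (\ref{adm}) for $a=x$, $b=y$. By (\ref{adm}) and Lemma \ref{Lbil}, we obtain
\begin{equation}\label{GG}
G(\mu)+G(\nu)\le\mathrm o(\delta),
\end{equation}
where
\[G(\mu)=\int(|x|^2-F)\,d(\mu-\mu_C)=\int R\,d\mu+\frac12\int|x|^2\,d(\mu-\mu_C).\]
On a facet of $C$ we have $|x|^2-\frac n3=\frac{2n}3-2W$. So (\ref{second}) gives
\begin{equation}\label{moment}
\frac12\int|x|^2\,d(\mu-\mu_C)=-(n+2)\,\delta\sum_i\E\Big[g_i\Big(\frac n3-W\Big)\Big]+\mathrm o(\delta).
\end{equation}

It remains to estimate $R$, which is even. Fix a small $\tau>0$ and first consider a point of $\Gamma_i$ with $v_i>0$ and $D\le\tau$. Put
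\[s=1-x_i,\qquad P=\sum_{l\ne i}x_lv_l,\qquad\eta=v_i-1=s-P+\mathrm O(\delta^2+D^2).\]
The term $j=i$ in $R$, together with the summand $1$, equals $\frac12s^2-\eta$. For $j\ne i$, apply (\ref{quad}) to the variable $y_i$. It follows that the $j$th term is at least $-\eta w_j-x_jv_j-c(\delta^2+D^2)$. Since $w_i=\mathrm O(\delta)$, we get
\begin{equation}\label{Rsmall}
R\ge-s+(P-s)W-c(\delta^2+D^2).
\end{equation}
On $B_\rho$ we evaluate this by (\ref{graph}). Outside $B_\rho$, we use $P=D+\mathrm O(\delta)$ to deduce $R\ge DW-c\delta-c\tau D$.

On the set $\{D>\tau\}$ the function $R/D$ is continuous. So, for all but countably many $\tau$, the integral of $\delta^{-1}R$ over this set converges to $\int_{\{D>\tau\}}R/D\,d\pi$. At a point of the support of $\pi$, each index with $v_j\ne0$ contributes $-|v_j|$ to $R$. Hence
\[R=\sum_{j:\,v_j=0}\Big(\frac{1+x_j^2}2-\E\Big|\sum_l|v_l|(x_j+y_l)\Big|\Big).\]
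By the triangle inequality and (\ref{quad}), each summand is non-negative. It is positive if $D>0$ and $|x_j|<1$.

Let $Z$ be the set of pairs for which at least two coordinates of $x$ have modulus one. On $Z$, define $R^*=R/D$ where $D>0$, and $R^*=W$ where $D=0$. On the support of $\pi$, this function is non-negative, and it vanishes only if $x$ is a vertex. Letting first $k\to\infty$ and then $\rho,\tau\to0$, we arrive at
\[\liminf\frac1\delta\int R\,d\mu\ge\sum_i\E\big[(x\cdot\nabla g_i-g_i)W-g_i\big]+\int_ZR^*\,d\pi.\]
Adding (\ref{moment}) yields
\[\liminf\frac{G(\mu)}\delta\ge\sum_i\Lambda(g_i)-\frac{2(n+2)}3\sum_i\E g_i+\int_ZR^*\,d\pi.\]
Combine this and the same estimate for $\nu$ with (\ref{GG}) and Lemmas \ref{Lconv} and \ref{Lsize}. It follows that all $\Lambda(g_i)$ and $\int_ZR^*\,d\pi$ vanish. \eop

\section{Spectral Gap}

We now estimate the linearization (\ref{lin}) of $\PP_i$ at an arbitrary $\varphi\in\mathcal H$. Let $E$ be an $i$-dimensional projective subspace, not contained in $H_w$, and put $H=E\cap H_w$. If $z$ represents a point of $H$, then $w$ is a covector on the tangent space of $E$ at this point. Let $\beta=\beta(z)$ be its squared norm. Let $N$ be the tangent vector of $E$ which is orthogonal to $H$ and satisfies $N\cdot w=\beta$. For a smooth complex valued function $f$, we then have
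\[\frac{|Nf|^2}\beta=|\partial_Ef|^2-|\partial_Hf|^2.\]

\begin{lem}\label{Lcs}
Let $\psi=\PP_i\varphi$. Then, for almost all $w$,
\begin{equation}\label{cs}
|\partial\,\mathrm T_\varphi f|^2_\psi(w)\le i\int\!\!\int_{H}\big(|\partial_Ef|^2-|\partial_Hf|^2\big)\,\omega^{i-1}\,dE.
\end{equation}
If $i=m$, this holds for all $w$, and equality holds at $w$ only if $Nf$ is an antilinear function of $z\in w^\perp$.
\end{lem}

\pf By (\ref{lin}) and (\ref{radon}), the forms $\omega_\psi$ and $\partial\,\mathrm T_\varphi f$ are the Radon transforms of $\omega^i\wedge\omega_0^{m-i}$ and $i\,\partial f\wedge\omega^{i-1}\wedge\omega_0^{m-i}$. By Crofton's formula and Fubini's theorem, they are almost everywhere the averages over $E$ of the fiber integrals over $H$ of $\omega^i$ and $i\,\partial f\wedge\omega^{i-1}$.

A fiber integral is evaluated on a tangent vector $\xi$ at $w$ by contracting with any lift of $\xi$ to the incidence manifold. We choose the lift whose $z$-component is $-(z\cdot\xi)N/\beta$. Its contraction with $\omega$ vanishes on $H$. Therefore,
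\[|\xi|_\psi^2=i\int\!\!\int_H\frac{|z\cdot\xi|^2}\beta\,\omega^{i-1}\,dE,\qquad\partial_\xi\mathrm T_\varphi f=-i\int\!\!\int_H\frac{(z\cdot\xi)\,Nf}\beta\,\omega^{i-1}\,dE.\]
Now (\ref{cs}) is the Cauchy--Schwarz inequality. If $i=m$, there is no average over $E$, and equality forces $Nf=\overline{z\cdot\xi}$ for some $\xi$. \eop

At a fixed point, this pointwise estimate integrates exactly. Put
\[\|f\|_\varphi^2=\int|\partial f|^2\,\omega^i\wedge\omega_0^{m-i}.\]

\begin{theorem}\label{Tgap}
Suppose that $\psi=\PP_i\varphi$ and that $\PP_i\psi-\varphi$ is constant. Then
\[\|\mathrm T_\varphi f\|_\psi\le\|f\|_\varphi\]
for every smooth $f$. If $i<m$, equality holds only if $\partial f=0$. If $i=m$, equality holds only if it holds in (\ref{cs}) for every $w$.
\end{theorem}

\pf By (\ref{trace}), the inner integrand in (\ref{cs}) is the restriction to $H$ of the following form on $E$, where the second term is absent for $i=1$:
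\[\Xi=|\partial_Ef|^2\,\omega^{i-1}-(i-1)\tfrac{\sqrt{-1}}{2\pi}\,\partial f\wedge\overline{\partial f}\wedge\omega^{i-2}.\]
Integrate (\ref{cs}) against $\Omega=\omega_\psi^i\wedge\omega_0^{m-i}$. By (\ref{radon}) and our assumption, $\mathrm R\Omega=\omega$. Hence (\ref{fubini}), (\ref{trace}), and Crofton's formula give
\[\|\mathrm T_\varphi f\|_\psi^2\le i\int\!\!\int_E\Xi\wedge\omega\,dE=\int\!\!\int_E|\partial_Ef|^2\,\omega^i\,dE\le\|f\|_\varphi^2.\]
Equality in the last step means that $|\partial_Ef|=|\partial f|$ on every $E$. For $i<m$, this is possible only if $\partial f=0$. For $i=m$, both sides of (\ref{cs}) are continuous in $w$, which gives the last statement. \eop

\section{Proofs of the main results}

By Lemma \ref{Ladm}, Theorem \ref{T1} and Corollary \ref{C2} are contained in the following more general statement.

\begin{theorem}\label{Tgen}
For every $n\ge3$ there exists $\varepsilon>0$ such that every admissible solution of (\ref{fix}) at Banach--Mazur distance less than $1+\varepsilon$ from a direct sum is a parallelotope.
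\end{theorem}

\pf Otherwise, there are admissible solutions $K_k$, none a parallelotope, whose distance to the direct sums tends to $1$. By John's theorem, applied to the summands, linear images of a subsequence converge to a direct sum. The limit is admissible and hence a parallelotope, by Proposition \ref{Psum}. Let $\delta=\delta_k>0$ be the least number such that some linear image $K$ of $K_k$ satisfies
\[(1-\delta)C\subseteq K\subseteq(1+\delta)C.\]
Then $\delta\to0$. By Proposition \ref{Pcube}, $g_i=b_{ii}+\sum_{l\ne i}b_{il}x_l$ for some matrix $B=(b_{il})$. Replace $K$ by $(\mathrm{Id}+\delta B)K$. Then (\ref{close}) still holds, and now $g_i=0$ for all $i$. We will show that this body lies between $(1-\mathrm o(\delta))C$ and $(1+\mathrm o(\delta))C$, contradicting the choice of $\delta$.

First, convexity gives $g_{i,k}(x)\ge3g_{i,k}(x/3)-2g_{i,k}(o)$, and the right hand side tends to $0$ uniformly. Hence
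\begin{equation}\label{axes}
h(K,e_i)=1+\mathrm o(\delta),\qquad 1\le i\le n.
\end{equation}

Next, by (\ref{graph}), the measure $\pi$ of the new sequence has no mass over the relative interiors of the facets. By Proposition \ref{Pcube}, it is thus concentrated over the vertices. Fix $i\ne l$ and integrate $\min\{|v_i|,|v_l|\}$ over the set on which the remaining coordinates of $x$ lie in $[-\frac12,\frac12]$. The result is $\mathrm o(\delta)$. By the coarea formula, one of the corresponding sections $Q$ of $K$, viewed as a body in the $(e_i,e_l)$-plane, satisfies
\[\int\min\{|v_i|,|v_l|\}\,dS_1(Q,v)=\mathrm o(\delta).\]
For any planar convex body, this integral is the sum, over the four choices of signs, of the non-negative numbers
\[h(Q,\pm e_i)+h(Q,\pm e_l)-h(Q,\pm e_i\pm e_l).\]
Since $g_i=g_l=0$, the first two terms are at least $1-\mathrm o(\delta)$. Therefore $h(K,e_i\pm e_l)\ge2-\mathrm o(\delta)$.

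By (\ref{axes}) and (\ref{defect}), with the roles of $K$ and $L$ exchanged, it follows that $\int D(u)\,d\nu=\mathrm o(\delta)$. Finally, $|u\cdot v|\ge\sum_l|u_lv_l|-2\|v\|_\infty D(u)$, so (\ref{pair}) and (\ref{axes}) yield
\[h(K,v)=(1+\mathrm o(\delta))\,\|v\|_1\]
uniformly in $v$. This is the desired contradiction. \eop

\noindent{\it Proof of Theorem \ref{T3}.} Since $\PP_i\varphi_0=\varphi_0$, the listed functions are solutions by (\ref{equiv}). Conversely, let $\psi=\PP_i\varphi$ and suppose that $\PP_i\psi-\varphi$ is constant. For a complex matrix $A$, define functions on $\C\mathbb P^m$ by
\[f_A(z)=\partial\varphi(z)\cdot Az,\qquad f_A^*(w)=-\partial\psi(w)\cdot A^tw.\]
Differentiate (\ref{equiv}) along $T=e^{tA}$, where $A$ is skew-Hermitian if $i<m$. Up to additive constants, we obtain
\[\mathrm T_\varphi(\operatorname{Re}f_A)=\operatorname{Re}f_A^*,\qquad\mathrm T_\psi(\operatorname{Re}f_A^*)=\operatorname{Re}f_A.\]
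Theorem \ref{Tgap} applies to both $\varphi$ and $\psi$, so equality must hold in it for $f=\operatorname{Re}f_A$.

If $i<m$, then $\operatorname{Re}f_A$ is constant. Since $\varphi(e^{tA}z)$ is bounded in $t$, the constant is zero. Thus $\varphi$ is unitarily invariant, which proves (ii).

If $i=m$, we may also use $\sqrt{-1}A$. Hence the two relations hold for $f_A$ and $f_A^*$ themselves, and $f_A$ gives equality in Theorem \ref{Tgap}. Fix $w$ and $a\in w^\perp$, and choose $Az=(z\cdot w)a$. Then $f_A=(z\cdot w)\,\partial_a\varphi$, and on $w^\perp$ we have $Nf_A=\beta\,\partial_a\varphi$. By Lemma \ref{Lcs},
\[b(a,z):=\beta(z)\,\partial_a\varphi(z)\]
is antilinear in $z\in w^\perp$, and it is clearly linear in $a$. By homogeneity, $\partial_z\varphi(z)=1$, so $\beta(z)=b(z,z)$ is a positive definite Hermitian form on $w^\perp$. Moreover,
\[\partial_a\log\beta=\frac{b(a,z)}{\beta(z)}=\partial_a\varphi.\]
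Hence the real function $\varphi-\log\beta$ is constant on $w^\perp\setminus\{o\}$. So $e^\varphi$ is a Hermitian form on every hyperplane. Since $n\ge3$, any two vectors lie in a hyperplane. Therefore $e^\varphi$ satisfies the parallelogram law, which proves (i). \eop

\noindent{\it Proof of Theorem \ref{T4}.} Put $\mathcal F(\varphi)=\mathcal E(\PP_m\varphi)-m\,\mathcal E(\varphi)$. By (\ref{energy}), (\ref{lin}), (\ref{radon}), and (\ref{fubini}), its derivative at $\varphi$ in direction $f$ is
\[m\int f\,\omega^{m-1}\wedge(\omega_{\PP_m^2\varphi}-\omega).\]
This vanishes for all $f$ if and only if $\PP_m^2\varphi-\varphi$ is harmonic with respect to $\omega$, that is, constant. By Theorem \ref{T3}, the critical points of $\mathcal F$ are exactly the logarithms of positive definite Hermitian forms. They form a connected manifold containing $\varphi_0$, so $\mathcal F=0$ on all of them.

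It remains to show that $\mathcal F\ge0$, since every zero of $\mathcal F$ is then a critical point. Join $\varphi_0$ to $\varphi$ by a path $\varphi_t$ satisfying (\ref{geod}), and let $\psi_t=\PP_m\varphi_t$. By (\ref{energy}), applied on $H_w$, and Lemma \ref{Lcs},
\begin{align*}
\ddot\psi(w)&=m\int_{H_w}\big(\ddot\varphi-|\partial_{H_w}\dot\varphi|^2\big)\,\omega^{m-1}\\
&\ge m\int_{H_w}\big(|\partial\dot\varphi|^2-|\partial_{H_w}\dot\varphi|^2\big)\,\omega^{m-1}\ge|\partial\dot\psi|^2_\psi(w).
\end{align*}
Thus $\mathcal E(\psi_t)$ is convex in $t$, while $\mathcal E(\varphi_t)$ has second derivative $\eta$. Since $\mathcal F(\varphi_t)$ and its derivative vanish at $t=0$, we get $\mathcal F(\varphi)\ge-m\eta/2$. Now let $\eta\to0$. \eop

\end{document}
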